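\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\ii}{{\boldsymbol{i}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ru}[1]{#1_{\mathrm{u}}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Val}{\mathcal{V}}
\newcommand{\Zo}{Z^\circ}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Weight cones and orbit spaces]
{Weight cones and the orbit space \\ of a maximal compact subgroup \\
on a spherical homogeneous variety}
\author{Claude}
\date{Autonomous unpublished manuscript}


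\begin{document}

\begin{abstract}
Let $K$ be a maximal compact subgroup of a connected complex reductive
group~$G$, and let $X=G/H$ be spherical. We give a short and elementary
proof of Timashev's theorem, conjectured by Batyrev, that $X/K$ is
homeomorphic to the valuation cone of~$X$. No compactification of $X$ is
needed: we identify $X/K$ with the weight cone of an affine subvariety
of~$X$ by maximizing highest weight functions against a Gaussian. We also
show that the orbit type is constant on the open faces of this cone.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $G$ be a connected reductive algebraic group over~$\CC$, let
$K\subset G$ be a maximal compact subgroup, and let $X=G/H$ be a
homogeneous algebraic variety. There are two classical situations in which
the space $X/K$ of $K$-orbits is a convex cone. For a torus it is a vector
space, by polar coordinates. For a symmetric variety it is a Weyl chamber,
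by the Cartan decomposition.

In both situations $X$ is \emph{spherical}, that is, some orbit of a Borel
subgroup is open in~$X$. The cone in question is the \emph{valuation
cone}~$\Val_X$, which is defined for every spherical variety in purely
algebraic terms (see~\ref{ss:sph}).

\subsection{}

Batyrev conjectured that $X/K$ is homeomorphic to $\Val_X$ for every
spherical homogeneous variety; see \cite[Conj.\,6, Conj.\,7]{amoebae}. This
was proved by Timashev \cite[Thm.\,7]{orb}. His argument starts from a
smooth projective toroidal compactification of~$X$, supplied by the
Luna--Vust theory. A theorem of Brion \cite[\S5]{moment} identifies the
orbit space of the compactification with its moment polytope. The ampleness
criterion for divisors on spherical varieties determines which faces of the
polytope come from the boundary. Finally, the union of these faces is
recognized as a sphere or a hemisphere, and removed.

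\subsection{}

The proof given here uses none of these ingredients. It has two parts.

First, the fiber $Z$ of a suitable map from $X$ to a flag variety is an
\emph{affine} spherical variety for a Levi subgroup $L\subseteq G$, and
$X/K=Z/(K\cap L)$. Second, the orbit space of an affine spherical variety
is the cone spanned by the highest weights of its coordinate ring. The
orbit attached to a weight $\lambda$ is the one on which
$|f_\lambda(w)|^2\exp(-|w|^2)$ is maximal, where $f_\lambda$ is the highest
weight function. We prove this by elementary calculus and Schur's lemma.

Thus $X/K$ is a closed polyhedral cone from the outset, and there are no
faces to remove. It has the same dimension as~$\Val_X$, and it is a vector
space exactly when $\Val_X$ is. This is all that a homeomorphism requires.

The same model gives a quick description of the orbit types
(Theorem~\ref{t:types}), which is a counterpart of \cite[Thm.\,13]{orb}
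with a cone in place of the polytope. As in~\cite{orb}, the homeomorphism
with $\Val_X$ depends on choices, and we do not prove the stronger,
stratified form of Batyrev's conjecture.

\subsection{}

Several of our ingredients have a history. The passage from $X$ to $Z$ is
familiar from the sphericity criteria of Brion \cite{class} and Panyushev
\cite{Pan}. The statement about affine varieties (Theorem~\ref{t:aff}) is
known in substance: the image of the moment map was determined by Sjamaar
\cite[Thm.\,4.9]{Sja}, and for its fibers see \cite{moment} and~\cite{HW}.
We do not rely on these results, but prove the statement from scratch.
Extremal values of norms of invariant sections are a classical tool for
moment maps \cite{GS}, and products of such norms with real exponents
appear in \cite[\S3]{Sja}. The averages $I_w(f_\lambda)$ used below are, up
to scalars, Akhiezer's spherical functions, which were applied to $X/K$
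in~\cite{amoebae}. Selecting the largest isotypic component of a high power
is a device known from \cite{KW} and~\cite{FW}.

What we add is the observation that the affine reduction settles Batyrev's
conjecture, and the argument of Proposition~\ref{p:peak}. The latter shows
in one stroke that the moment map takes values in the weight cone and
separates orbits, at rational and irrational points alike.

\subsection{}

Notation and the standard facts that we use are collected
in~\S\ref{s:prelim}. The proofs occupy~\S\ref{s:res}, and
\S\ref{s:ex} illustrates the construction.

\section{Preliminaries}
\label{s:prelim}

\subsection{}\label{ss:grp}

Varieties are complex, and topological statements refer to the classical
topology. Lie algebras are written in German letters, and $\Ru{P}$ stands
for the unipotent radical of a group~$P$. Throughout,
\begin{itemize}
  \item $G$ is a connected reductive group with maximal compact
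  subgroup~$K$;
  \item $T\subseteq G$ is a maximal torus such that $T\cap K$ is a maximal
  torus of~$K$;
  \item $B$ and $B^-$ are opposite Borel subgroups containing~$T$;
  \item $dk$ is the Haar measure on $K$ of total mass~$1$.
\end{itemize}
The group $G$ acts on functions by $(gf)(x)=f(g^{-1}x)$.

Let $Q\supseteq B^-$ and $P\supseteq B$ be opposite parabolic subgroups,
with common Levi subgroup $L=P\cap Q$. Put $B_L=B\cap L$ and $K_L=K\cap L$.
Then $K_L$ is a maximal compact subgroup of~$L$, and
$$G=KQ,\qquad K\cap Q=K_L,\qquad B=\Ru{P}\rtimes B_L.$$

By the Borel--Tits theorem \cite[30.3]{Hum}, every closed subgroup
$H\subseteq G$ lies in a parabolic subgroup $Q$ such that
$\Ru{H}\subseteq\Ru{Q}$.

\subsection{}\label{ss:sph}

Let $X$ be a spherical variety, i.e., an irreducible $G$-variety with an
open $B$-orbit~$X^\circ$. The weights of the $B$-eigenvectors in $\CC(X)$
form a lattice~$\Lambda_X$. An eigenvector $f_\lambda$ of weight $\lambda$
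has no zeros or poles on $X^\circ$ and is unique up to a scalar. Put
$E_X=\Hom(\Lambda_X,\RR)$ and $E_X^*=\Lambda_X\otimes\RR$.

A $G$-invariant discrete valuation $\nu$ of $\CC(X)$ over $\CC$ gives a
vector $\lambda\mapsto\nu(f_\lambda)$ in~$E_X$. These vectors generate the
valuation cone~$\Val_X$. We need just two classical properties of it, for
$X=G/H$; see \cite{BP} or \cite[\S\S20--21]{hom-emb}.
\begin{itemize}
  \item[(V1)] $\Val_X$ is a closed convex polyhedral cone with nonempty
  interior in~$E_X$.
  \item[(V2)] $\Val_X=E_X$ if and only if $X$ is \emph{horospherical},
  which means that $H$ contains a maximal unipotent subgroup of~$G$
  \cite[Cor.\,5.4]{BP}.
\end{itemize}
In the horospherical case the normalizer $Q=N_G(H)$ is parabolic and
$[Q,Q]\subseteq H$ \cite[Lem.\,7.4]{hom-emb}. In particular,
$\Ru{H}=\Ru{Q}$ and $Q/H$ is a torus.

\subsection{}\label{ss:aff}

Let $Z$ be an affine spherical $G$-variety. Fix $z_0\in\Zo$ and normalize
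the eigenvectors by $f_\lambda(z_0)=1$. Since a highest weight vector in
$\CC[Z]$ is determined by its weight up to a scalar, we have
$$\CC[Z]=\bigoplus_{\lambda\in\Gamma_Z}R_\lambda,\qquad
\Gamma_Z=\{\lambda\in\Lambda_Z\mid f_\lambda\in\CC[Z]\},$$
where $R_\lambda$ is the simple module generated by~$f_\lambda$. The
$R_\lambda$ are also simple and pairwise non-isomorphic as $K$-modules.

The monoid $\Gamma_Z$ is finitely generated, because the algebra
$\CC[Z]^{\Ru{B}}$ is \cite[III.3.2]{Kraft}. It generates the
group~$\Lambda_Z$, because the ideal of denominators of any $f_\lambda$ is
$B$-stable and hence contains a $B$-eigenvector. So the \emph{weight cone}
$\Cone_Z$ spanned by $\Gamma_Z$ is a closed convex polyhedral cone with
nonempty interior in~$E_Z^*$.

Embed $Z$ as a closed $G$-stable subvariety in a finite-dimensional
$G$-module~$V$. Choose a $K$-invariant Hermitian inner product
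$({\cdot}\,|\,{\cdot})$ on~$V$, linear in the first argument. Let
$\ii\kk^*$ be the real space of complex linear forms on $\g$ that are
imaginary on~$\kk$. Such a form is determined by its restriction to~$\bb$,
since $\g=\kk+\bb$. The \emph{moment map}
$$\Phi:Z\to\ii\kk^*,\qquad\Phi(w)(\xi)=-(\xi w|w),$$
is $K$-equivariant. We view real linear combinations of characters of $T$
as elements of $\ii\kk^*$ that vanish on all root spaces. Each $K$-orbit in
$\ii\kk^*$ meets the dominant Weyl chamber in exactly one point, which
depends continuously on the orbit. Let $\Psi(w)$ be the dominant point of
$K\Phi(w)$. The map $\Psi$ is continuous and $K$-invariant.

\section{Main results}
\label{s:res}

\subsection{}

Our goal is the following theorem.

\begin{theorem}[{\cite[Thm.\,7]{orb}}]\label{t:main}
Let $X=G/H$ be any spherical homogeneous variety. Then $X/K$ and $\Val_X$
are homeomorphic.
\end{theorem}

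It will be deduced in~\ref{ss:red} from a statement about affine varieties.

\begin{theorem}\label{t:aff}
For every affine spherical $G$-variety~$Z$, the map $\Psi$ induces a
homeomorphism $Z/K\simeq\Cone_Z$.
\end{theorem}

We keep the notation of~\ref{ss:aff}. Choose generators
$\gamma_1,\dots,\gamma_s$ of $\Gamma_Z$ and put $f_i=f_{\gamma_i}$. For
$\lambda=\sum a_i\gamma_i\in\Cone_Z$ with all $a_i\ge0$, consider the
continuous functions
$$\rho_\lambda(w)=\prod_i|f_i(w)|^{2a_i},\qquad
\varphi_\lambda(w)=\rho_\lambda(w)\exp\bigl(-|w|^2\bigr)\qquad(w\in Z),$$
with the convention $0^0=1$. We have $\rho_\lambda(z_0)=1$ and
\begin{equation}\label{eq:semi}
\rho_\lambda(\exp\xi\cdot w)=\exp\bigl(-2\Rea\lambda(\xi)\bigr)\,
\rho_\lambda(w),\qquad\xi\in\bb.
\end{equation}
This determines $\rho_\lambda$ on the dense set~$\Zo$, so $\rho_\lambda$
depends only on $\lambda$ and not on the~$a_i$. Clearly
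$\rho_{\lambda+\mu}=\rho_\lambda\rho_\mu$ and
$\rho_{t\lambda}=\rho_\lambda^t$ for $t>0$, and
$\rho_\lambda=|f_\lambda|^2$ for $\lambda\in\Gamma_Z$.

If $\lambda$ ranges over a bounded subset of~$\Cone_Z$, then the $a_i$ can
be chosen bounded. Indeed, by Carath\'eodory's theorem we may assume that
the $\gamma_i$ with $a_i\ne0$ are linearly independent.

Denote by $M_\lambda$ the set of points of $Z$ where $\varphi_\lambda$
attains its maximum.

\begin{proposition}\label{p:max}
For each $\lambda\in\Cone_Z$, the set $M_\lambda$ is nonempty and
$\Phi(M_\lambda)=\{\lambda\}$. If $\lambda$ ranges over a bounded set, then
the union of the sets $M_\lambda$ is bounded in~$V$.
\end{proposition}

\begin{proof}
For bounded $\lambda$ we have $\rho_\lambda(w)\le c(1+|w|)^c$ with a single
constant~$c$. Hence $\varphi_\lambda(w)\to0$ as $|w|\to\infty$, uniformly
in~$\lambda$, while $\varphi_\lambda(z_0)=\exp(-|z_0|^2)$ is a fixed
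positive number. As $Z$ is closed in~$V$, this gives nonemptiness and
boundedness.

Let $w\in M_\lambda$ and $\xi\in\bb$. By~\eqref{eq:semi},
\begin{equation}\label{eq:crit}
0=\frac{d}{dt}\Big|_{t=0}\log\varphi_\lambda(\exp t\xi\cdot w)
=2\Rea\bigl(\Phi(w)(\xi)-\lambda(\xi)\bigr).
\end{equation}
The same holds for~$\ii\xi$. So $\Phi(w)$ and $\lambda$ agree on~$\bb$, and
therefore coincide.
\end{proof}

The next proposition is the heart of the proof. We write down a polynomial
which, weighted by the Gaussian, peaks at a given point, and then trade its
powers for highest weight vectors.

\begin{proposition}\label{p:peak}
For each $z\in Z$ there exists $\lambda\in\Cone_Z$ such that
$M_\lambda\subseteq Kz$.
\end{proposition}

\begin{proof}
\emph{Step 1: a peak polynomial.} Take an integer $m>2|z|^2$ and put
$$p(w)=(1+\zeta/m)^m,\qquad\text{where }\zeta=(w-z\,|\,z).$$
Then $p(z)=1$, and the inequality $1+t\le\exp t$ gives
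$|p(w)|^2\le\exp(2\Rea\zeta+|\zeta|^2/m)$. Here
$2\Rea\zeta=|w|^2-|z|^2-|w-z|^2$ and $|\zeta|^2/m\le\frac12|w-z|^2$. If
$d(w)$ denotes the distance from $w$ to $Kz$ in~$V$, it follows that
\begin{equation}\label{eq:peak}
|p(kw)|^2\le\exp\bigl(|w|^2-|z|^2-\tfrac12d(w)^2\bigr),\qquad k\in K.
\end{equation}

\emph{Step 2: the largest isotypic component.} For $w\in Z$ and
$F\in\CC[Z]$, put
$$I_w(F)=\int_K|F(kw)|^2\,dk.$$
This is a $K$-invariant positive semidefinite Hermitian form in~$F$. By
Schur's lemma, the modules $R_\mu$ are mutually orthogonal for~$I_w$, and
on each of them $I_w$ is a multiple of one fixed invariant inner product.
Hence for each $n\ge1$ there are constants $c_{n,\mu}\ge0$, independent
of~$w$, such that
$$I_w(p^n)=\sum_{\mu\in\Gamma_Z}c_{n,\mu}\,I_w(f_\mu).$$
Since $p^n$ has degree at most~$mn$, each $\mu$ with $c_{n,\mu}\ne0$ is a
sum of at most $mn$ weights of~$V^*$. These $\mu$ are thus lattice points
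in a ball of radius $O(n)$, and their number $N_n$ grows at most
polynomially in~$n$.

Let $\lambda_n$ be the one for which the summand at $w=z$ is largest, and
put $c_n=c_{n,\lambda_n}$. Then $I_z(p^n)\le N_nc_nI_z(f_{\lambda_n})$,
while $c_nI_w(f_{\lambda_n})\le I_w(p^n)$ for all~$w$. Therefore
\begin{equation}\label{eq:trade}
I_w(f_{\lambda_n})\,I_z(p^n)\le N_n\,I_z(f_{\lambda_n})\,I_w(p^n),
\qquad w\in Z.
\end{equation}

\emph{Step 3: the limit.} Put $\mu_n=\lambda_n/n$, so that
$|f_{\lambda_n}|^2=\rho_{\mu_n}^n$. Let $z_n$ be a maximum point of
$\rho_{\mu_n}$ on~$Kz$. Taking $n$-th roots in~\eqref{eq:trade} and
using~\eqref{eq:peak}, we get
\begin{equation}\label{eq:root}
I_w(f_{\lambda_n})^{1/n}\,I_z(p^n)^{1/n}\le
N_n^{1/n}\,\rho_{\mu_n}(z_n)\,
\exp\bigl(|w|^2-|z|^2-\tfrac12d(w)^2\bigr).
\end{equation}
The $\mu_n$ are bounded, so $\mu_n=\sum a_{n,i}\gamma_i$ with bounded
$a_{n,i}\ge0$. Pass to a subsequence along which $a_{n,i}\to a_i$ and
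$z_n\to z'\in Kz$, and put $\lambda=\sum a_i\gamma_i$. None of these
choices involves~$w$.

On the right of~\eqref{eq:root}, $N_n^{1/n}\to1$ and
$\limsup\rho_{\mu_n}(z_n)\le\rho_\lambda(z')$. Indeed, the factor
$|f_i(z_n)|^{2a_{n,i}}$ tends to $|f_i(z')|^{2a_i}$ if $a_i>0$, and has
upper limit at most $1$ if $a_i=0$.

On the left we use a simple remark. If continuous functions $g_n\ge0$ on
$K$ converge uniformly to $g$ near the identity~$e$, then
$\liminf\bigl(\int_Kg_n^n\,dk\bigr)^{1/n}\ge g(e)$, because for any
$c<g(e)$ the $g_n$ eventually exceed $c$ on a fixed neighborhood of~$e$.
With $g_n(k)=|p(kz)|^2$ this gives $\liminf I_z(p^n)^{1/n}\ge1$. For
$w\in\Zo$ no $f_i$ vanishes near~$w$, so the remark also applies to
$g_n(k)=\rho_{\mu_n}(kw)$ and gives
$\liminf I_w(f_{\lambda_n})^{1/n}\ge\rho_\lambda(w)$.

Since $|z'|=|z|$, in the limit \eqref{eq:root} becomes
$$\varphi_\lambda(w)\le\varphi_\lambda(z')\,
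\exp\bigl(-\tfrac12d(w)^2\bigr).$$
This holds for $w\in\Zo$, and by continuity for all $w\in Z$. If
$w\in M_\lambda$, then $\varphi_\lambda(w)$ is positive and at least
$\varphi_\lambda(z')$, which forces $d(w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:aff}]
Given $z\in Z$, take $\lambda$ as in Proposition~\ref{p:peak}. By
Proposition~\ref{p:max}, $Kz=KM_\lambda$ and $\Psi(z)=\lambda$. Thus $\Psi$
takes values in~$\Cone_Z$, and the orbit $Kz=KM_{\Psi(z)}$ is determined
by~$\Psi(z)$. By Proposition~\ref{p:max} again, $\Psi$ is onto $\Cone_Z$
and preimages of bounded sets are bounded. So $Z/K\to\Cone_Z$ is a proper
continuous bijection, hence a homeomorphism.
\end{proof}

\subsection{}\label{ss:red}

Now let $X=G/H$ be spherical. Choose a parabolic subgroup $Q\supseteq H$
with $\Ru{H}\subseteq\Ru{Q}$. If $X$ is horospherical, choose $Q=N_G(H)$.
After replacing $H$ and $Q$ by conjugates we may assume that
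$Q\supseteq B^-$, and use the notation of~\ref{ss:grp}. Let
$Z=Q/H\subseteq X$ be the fiber of the projection $X\to G/Q$ over the base
point.

\begin{proposition}\label{p:red}
\leavevmode
\begin{enumerate}
  \item\label{i:aff} $Z$ is an affine spherical $L$-variety, and
  $\Lambda_Z=\Lambda_X$.
  \item\label{i:orb} The inclusion of $Z$ in $X$ induces a homeomorphism
  $Z/K_L\simeq X/K$.
  \item\label{i:hor} $\Cone_Z=E_X^*$ if and only if $X$ is horospherical.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{i:aff} The variety $Q/\Ru{H}\simeq L\times(\Ru{Q}/\Ru{H})$ is
irreducible and affine. Hence so is its quotient $Z$ by the free action of
the reductive group $H/\Ru{H}$.

The map $(u,z)\mapsto uz$ identifies $\Ru{P}\times Z$ with the preimage of
the big cell of~$G/Q$, which is open and $B$-stable in~$X$. The subgroup
$\Ru{P}\subseteq B$ acts by translations on the first factor, and the
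projection to $Z$ is $B_L$-equivariant. So the open $B$-orbit in $X$
projects onto an open $B_L$-orbit in~$Z$, and the $B$-eigenvectors in
$\CC(X)$ are exactly the pullbacks of the $B_L$-eigenvectors in~$\CC(Z)$.

\eqref{i:orb} The group $K$ is transitive on $G/Q$ with stabilizer~$K_L$,
so each $K$-orbit in $X$ meets $Z$ in a single $K_L$-orbit. The resulting
continuous bijection $Z/K_L\to X/K$ is a closed map, since $Z$ is closed in
$X$ and $K$ is compact.

\eqref{i:hor} If $X$ is horospherical, then $Z$ is a quotient torus of~$L$,
and $\Gamma_Z=\Lambda_Z$ is its character group.

Conversely, suppose that $\Cone_Z=E_X^*$, and let $\lambda\in\Gamma_Z$.
Then $\rho_\lambda\rho_{-\lambda}=1$, so $f_\lambda$ has no zeros on~$Z$.
Let $U^-\subseteq Q$ be the unipotent radical of~$B^-$. For $z\in Z$, the
function $u\mapsto f_\lambda(uz)$ is a polynomial without zeros on the
affine space~$U^-$, hence a constant. So $f_\lambda$ is $U^-$-invariant.
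Being both a highest and a lowest weight vector for~$L$, it
spans~$R_\lambda$. Thus $U^-$ acts trivially on $\CC[Z]$, hence on~$Z$, and
$U^-\subseteq H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:red} and Theorem~\ref{t:aff}, applied to the group~$L$,
give
\begin{equation}\label{eq:model}
X/K\simeq Z/K_L\simeq\Cone_Z.
\end{equation}
By \ref{ss:aff} and~(V1), the cones $\Cone_Z\subseteq E_X^*$ and
$\Val_X\subseteq E_X$ are closed, convex and polyhedral, and have nonempty
interior in spaces of the same dimension. By
Proposition~\ref{p:red}\eqref{i:hor} and~(V2), either both are the whole
space or neither is.

In the first case we are done. In the second case both are homeomorphic to
a closed half-space. Indeed, let such a cone in a space $E$ be defined by
inequalities $\ell_j\ge0$, with the linear forms $\ell_j$ scaled to take
the value $1$ at an interior point~$v_0$. The function $\ell=\min_j\ell_j$
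satisfies $\ell(v+tv_0)=\ell(v)+t$. Hence
$v\mapsto(v+\RR v_0,\ell(v))$ is a homeomorphism
$E\to(E/\RR v_0)\times\RR$, and it maps the cone onto
$(E/\RR v_0)\times\RR_{\ge0}$.
\end{proof}

A closed half-space is not homeomorphic to any Euclidean space, so we also
recover the following criterion.

\begin{corollary}[{\cite[Conj.\,7]{amoebae}, \cite[Cor.\,8]{orb}}]
The spherical homogeneous varieties with $X/K$ homeomorphic to a Euclidean
space are precisely the horospherical ones.
\end{corollary}

\subsection{}

We add a description of the orbit types in the model~\eqref{eq:model}. For
$\lambda\in\Cone_Z$, let $K(\lambda)$ be the stabilizer of $\lambda$
in~$K_L$, and put $Z(\lambda)=\{y\in Z\mid\rho_\lambda(y)\ne0\}$.

\begin{theorem}\label{t:types}
The stabilizer of the $K$-orbit in $X$ corresponding to $\lambda$ is, up to
conjugacy in~$K$, the largest of the groups $K(\lambda)_y$,
$y\in Z(\lambda)$. Its conjugacy class is constant on the relative interior
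of each face of~$\Cone_Z$.
\end{theorem}

\begin{proof}
The group $K(\lambda)$ is connected, and its roots are the roots of $L$
orthogonal to $\lambda=\sum a_i\gamma_i$. By dominance, they are orthogonal
to each $\gamma_i$ with $a_i>0$. So $K(\lambda)$ multiplies these $f_i$ by
scalars of modulus~$1$, and preserves~$\varphi_\lambda$.

Let $w\in M_\lambda\subseteq Z(\lambda)$. The group $K_w$ lies in
$K\cap Q=K_L$ and fixes $\Phi(w)=\lambda$, so $K_w=K(\lambda)_w$ is one of
the groups in question. Let $S=K(\lambda)_y$ be any other. Following
Palais' principle of symmetric criticality~\cite{Pal}, take a maximum point
$w'$ of $\varphi_\lambda$ on the fixed point submanifold $Z^S$ of the
smooth variety~$Z$. Then $\varphi_\lambda(w')\ge\varphi_\lambda(y)>0$, so
$\varphi_\lambda$ is smooth near~$w'$. Its gradient at $w'$ is
$S$-invariant, hence tangent to~$Z^S$, hence zero. The
computation~\eqref{eq:crit} gives $\Phi(w')=\lambda$. By
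Theorem~\ref{t:aff}, $w'\in Kw$, and $S\subseteq K_{w'}$ is conjugate to a
subgroup of~$K_w$. This property determines $K_w$ up to conjugacy among our
groups, since two compact subgroups, each conjugate to a subgroup of the
other, are conjugate.

Finally, if $\lambda$ and $\mu$ lie in the relative interior of the same
face, then $\lambda-\varepsilon\mu$ and $\mu-\varepsilon\lambda$ lie in
$\Cone_Z$ for small $\varepsilon>0$. Hence $K(\lambda)=K(\mu)$ and
$Z(\lambda)=Z(\mu)$.
\end{proof}

\section{Examples}
\label{s:ex}

\begin{example}
If $X$ is horospherical, then $Z\simeq(\CC^\times)^r$. Embed $Z$ in
$\CC^{2r}$ by the functions~$t_j^{\pm1}$. In the basis of $\Lambda_Z$
formed by the corresponding characters of~$L$, the
homeomorphism~\eqref{eq:model} onto $\RR^r$ is induced by
$$\Psi(t_1,\dots,t_r)=
\bigl(|t_1|^{-2}-|t_1|^2,\dots,|t_r|^{-2}-|t_r|^2\bigr).$$
\end{example}

\begin{example}
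If $H$ is reductive, we can take $Q=G$, and $X/K$ is the weight cone of $X$
itself. For instance, let $H=\SL_2$ be embedded diagonally in
$G=\SL_2\times\SL_2\times\SL_2$, with fundamental weights
$\omega_1,\omega_2,\omega_3$. By the Clebsch--Gordan formula, $\Gamma_X$ is
generated by the three weights $\omega_i+\omega_j$, $i<j$. So $X/K$ is the
cone of all $\sum l_i\omega_i$ such that $l_1,l_2,l_3$ satisfy the triangle
inequalities. This agrees with the computation in \cite[\S4]{orb}.
\end{example}

\begin{example}
Let $D\subset\SL_2$ be the lower triangular subgroup, and let $H$ be its
diagonal copy in $G=\SL_2\times\SL_2$. We can take $Q=D\times D$. Then
$L=T$ acts by left and right multiplication on
$$Z\simeq D=\left\{\begin{pmatrix}a&0\\c&a^{-1}\end{pmatrix}\right\}
\simeq\CC^\times\times\CC.$$
The functions $a$ and $c$ have weights $\omega_2-\omega_1$ and
$\omega_1+\omega_2$. Thus $T$ has an open orbit in~$Z$, the variety $X$ is
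spherical, and $\Cone_Z$ is a half-plane. The $K$-orbits in $X$ are
parametrized by the pairs $(|a|,|c|)$. On the other hand, $N_G(H)/H$ is
finite, so $\Val_X$ contains no line \cite[\S5]{BP}. The two cones are
therefore homeomorphic without being linearly isomorphic.
\end{example}

\end{document}
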